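\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\bbox}{\hfill $\Box$}
\newcommand{\qmq}[1]{\quad \mbox{#1} \quad}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\pf}{\noindent {\it Proof.}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{{\bf\Large A Short Proof of the Berry Esseen Theorem\\ for the Lightbulb Process}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{AMS 2020 subject classifications: Primary: 60F05, 60C05. Secondary: 60B15, 62E17.}
\footnotetext{Key words and phrases: Normal approximation, coupling, total variation, clubbed binomial.}}

\begin{abstract}
The lightbulb process starts with $n$ bulbs that are off, and on day $r=1,\ldots,n$ toggles a uniformly chosen set of $r$ of them, independently from day to day. Let $X$ count the bulbs that end up on, let $\sigma^2=E(X-n/2)^2$, and let $Z$ be standard normal. We show that
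$$
\sup_{z \in \mathbb{R}} \left|P\left( \frac{X-n/2}{\sigma} \le z \right)-P(Z \le z)\right| \le \frac{5}{\sqrt{n}} \le \frac{3}{\sigma} \qmq{for all $n \ge 6$.}
$$
This implies the theorem of Goldstein and Zhang, constants included, for both even and odd $n$. The proof sets one bulb aside. An interchange with that bulb, taken from work of Goldstein and Xia, reverses any one of the other $n-1$ bulbs while preserving their joint law, and fails with probability at most $(2/3)^n$. Averaging then shows that these $n-1$ bulbs are exponentially close in total variation to independent fair coins, to which the classical Berry Esseen theorem applies.
\end{abstract}

\section{Introduction}
A dermal patch delivers medicine to receptors in the skin, and each dose reverses the state of the receptor it reaches. To model a study of such patches, Rao, Rao and Zhang [\ref{rrz}] pictured the receptors as $n$ lightbulbs, all off at the outset. At stage $r=1,\ldots,n$ a set of $r$ bulbs is drawn uniformly, independently of the other stages, and each bulb in the set is toggled. The quantity of interest is the number $X$ of bulbs that are on after the last stage.

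The probability that stage $r$ toggles exactly one of two given bulbs is
$$
p_r=\frac{2r(n-r)}{n(n-1)},
$$
and in terms of these numbers we define $\sigma \ge 0$ by
\begin{equation} \label{def:sigma}
\sigma^2=\frac{n}{4}(1-\lambda)+\frac{n^2}{4}\lambda \qmq{where} \lambda=\prod_{r=1}^n (1-2p_r).
\end{equation}
For even $n$ this is the variance of $X$, as found in [\ref{rrz}]; see also Lemma \ref{lem:var}. With $\Phi$ the standard normal distribution function, let
$$
d_n=\sup_{z \in \mathbb{R}} \left|P\left( \frac{X-n/2}{\sigma} \le z \right)-\Phi(z)\right|.
$$

The asymptotic normality of $X$ was established by Goldstein and Zhang [\ref{gz}], whose Theorem 1.1 states that
\begin{equation} \label{gz:bound}
d_n \le \frac{n}{2\sigma^2}\overline{\Delta}+1.64\frac{n}{\sigma^3}+\frac{b}{\sigma} \qmq{for all $n \ge 6$,}
\end{equation}
where
$$
\begin{array}{lll}
\displaystyle \overline{\Delta}=\frac{1}{2\sqrt{n}}+\frac{1}{2n}+\frac{1}{3}e^{-n/2}, & b=2 & \mbox{for $n$ even,}\\[3mm]
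\displaystyle \overline{\Delta}=\frac{1}{\sqrt{n}}+\frac{1}{2\sqrt{2}}e^{-n/4}, & \displaystyle b=2\left(1+\frac{1}{\sqrt{2\pi}}\right) & \mbox{for $n$ odd.}
\end{array}
$$
In their notation $1-2p_r$ is $\lambda_{n,2,r}$. For $n=2m+1$ they state the bound with a scale $\sigma_V$, defined by (\ref{def:sigma}) after replacing the factors $r=m$ and $r=m+1$ of $\lambda$ by their average. Since $p_m=p_{m+1}$ we have $\sigma_V=\sigma$, so (\ref{gz:bound}) is exactly their result in both cases.

Theorem \ref{thm:main} shows that the middle term of (\ref{gz:bound}) is already a bound by itself.

\begin{theorem} \label{thm:main}
For all $n \ge 6$, even or odd,
$$
d_n \le \frac{5}{\sqrt{n}} \le \frac{3}{\sigma} \le 1.64\frac{n}{\sigma^3}.
$$
In particular, (\ref{gz:bound}) holds.
\end{theorem}

To fix notation, let $X_{rj}$ be the switch variable that equals $1$ if bulb $j$ is toggled at stage $r$, and $0$ if not. The array ${\bf X}=\{X_{rj}\}$ is uniform on the set ${\cal E}$ of $n \times n$ arrays of zeros and ones whose $r^{th}$ row has sum $r$ for every $r$. The terminal state of bulb $j$ and the total count are
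$$
X_j=\Big(\sum_{r=1}^n X_{rj}\Big) \bmod 2 \qmq{and} X=\sum_{j=1}^n X_j.
$$

The proof of (\ref{gz:bound}) in [\ref{gz}] uses Stein's method with a size bias coupling, fourth order moments computed from the spectral decomposition of [\ref{zl}], and a symmetrization for odd $n$. Two shorter routes have appeared since. Goldstein [\ref{zbest}] converts the size bias coupling into a zero bias coupling, by a change of measure and a second coupling construction. He obtains $d_n \le 8.12/\sigma$ for even $n \ge 4$, and discusses odd $n$ in a remark. Goldstein and Xia [\ref{gx}] show that $X$ is within total variation distance $2.7314\sqrt{n}e^{-(n+1)/3}$ of the clubbed binomial distribution proposed in [\ref{rrz}], from which a normal approximation can be deduced. They set up a Stein equation for that distribution, and the longest part of their argument is the bound on its solution, which takes estimates of binomial tail ratios and a numerical check over a finite range of $n$.

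Our argument is closest to [\ref{gx}]. The interchange in Lemma \ref{lem:couple}, and the product formula for the probability that it fails, are theirs, and an interchange in a middle stage appears earlier in [\ref{gz}]. The simplification comes from applying the interchange to the vector $(X_1,\ldots,X_{n-1})$ rather than to the count $X$. On this vector it reverses a single coordinate, and a law on the cube that is nearly unchanged by each such reversal is nearly uniform. This last principle is a standard one for random walks on groups, and its proof changes one coordinate at a time, as in path coupling [\ref{bd}]. Here it replaces the Stein equation and all the estimates on its solution. No biased distributions or fourth moments are needed, and even and odd $n$ are handled together.

The only outside result in the proof is the Berry Esseen theorem for fair coin tossing: if $S_k$ is a sum of $k$ independent signs, each equally likely to be $1$ or $-1$, then
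\begin{equation} \label{be}
\sup_{x \in \mathbb{R}}\left|P(S_k \le x)-\Phi(x/\sqrt{k})\right| \le \frac{c}{\sqrt{k}} \qmq{for all $k \ge 1$.}
\end{equation}
The textbook value $c=3$, from Theorem 1 in Section XVI.5 of [\ref{feller}], is all we need.

Section \ref{sec:flip} gives the averaging principle. In Section \ref{sec:normal} we construct the coupling and prove Theorem \ref{thm:main}. The Appendix, which may be skipped, recalls a short derivation of (\ref{be}).

\section{Single Flip Couplings}
\label{sec:flip}
On $\{0,1\}^k$ write $\oplus$ for coordinatewise addition modulo 2, ${\bf u}_i$ for the $i^{th}$ unit vector, and $|{\bf v}|$ for the number of ones in ${\bf v}$. The total variation distance is $\dtv({\bf Y},{\bf U})=\sup_A|P({\bf Y} \in A)-P({\bf U} \in A)|$.

\begin{lemma} \label{lem:flip}
Let ${\bf Y}$ be a random vector in $\{0,1\}^k$. Suppose that for each $i=1,\ldots,k$ there is a vector ${\bf Y}^i$, on the same space and with the same law as ${\bf Y}$, such that
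$$
P({\bf Y}^i \not = {\bf Y} \oplus {\bf u}_i) \le q.
$$
Then, with ${\bf U}$ uniform on $\{0,1\}^k$, we have $\dtv({\bf Y},{\bf U}) \le kq/2$.
\end{lemma}

\pf Fix $A \subset \{0,1\}^k$ and let $h({\bf v})=P({\bf Y} \oplus {\bf v} \in A)$. For all ${\bf v}$ and $i$,
$$
|h({\bf v})-h({\bf v} \oplus {\bf u}_i)|=\left|P({\bf Y}^i \oplus {\bf v} \in A)-P({\bf Y} \oplus {\bf u}_i \oplus {\bf v} \in A)\right| \le q.
$$
Changing one coordinate at a time gives $|h({\bf 0})-h({\bf v})| \le q|{\bf v}|$. Take ${\bf U}$ independent of ${\bf Y}$. Then ${\bf Y} \oplus {\bf U}$ is uniform, and so
$$
|P({\bf Y} \in A)-P({\bf U} \in A)|=|h({\bf 0})-Eh({\bf U})| \le qE|{\bf U}|=kq/2.
$$
\bbox

\section{Normal approximation of $X$}
\label{sec:normal}
Throughout this section $n \ge 6$, $k=n-1$ and ${\bf Y}=(X_1,\ldots,X_k)$.

\begin{lemma} \label{lem:couple}
The vector ${\bf Y}$ satisfies the hypothesis of Lemma \ref{lem:flip} with $q=(2/3)^n$.
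\end{lemma}

\pf Fix $i \le k$, and for ${\bf e} \in {\cal E}$ let $D({\bf e})=\{r: e_{ri} \not = e_{rn}\}$. If $D({\bf e})$ is empty set $\tau({\bf e})={\bf e}$. Otherwise, form $\tau({\bf e})$ by interchanging the entries $e_{ti}$ and $e_{tn}$, where $t=\min D({\bf e})$. The interchange alters neither the row sums nor the set $D({\bf e})$, so $\tau$ is an involution of ${\cal E}$. Hence $\tau({\bf X})$ is uniform on ${\cal E}$, and the vector ${\bf Y}^i$ of terminal states that it gives to bulbs $1,\ldots,k$ has the law of ${\bf Y}$.

When $D({\bf X})$ is not empty, $\tau$ changes one entry in column $i$, one in column $n$, and no others, so that ${\bf Y}^i={\bf Y} \oplus {\bf u}_i$. Since $\sum_{r=1}^n r(n-r)=n(n^2-1)/6$ we have $\sum_{r=1}^n p_r=(n+1)/3$. Independence of the stages and the arithmetic-geometric mean inequality now give
$$
P(D({\bf X})=\emptyset)=\prod_{r=1}^n(1-p_r) \le \left(1-\frac{n+1}{3n}\right)^n \le \left(\frac{2}{3}\right)^n.
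$$
\bbox

Next we locate the scale $\sigma$.

\begin{lemma} \label{lem:var}
We have $\sigma^2=E(X-n/2)^2$, which is ${\rm Var}(X)$ when $n$ is even, and
$$
n-1 \le 4\sigma^2 \le n+1.
$$
\end{lemma}

\pf The signs $\xi_j=\prod_r(-1)^{X_{rj}}$ sum to $n-2X$, and $E\xi_i\xi_j=\lambda$ for $i \not = j$. Therefore $E(n-2X)^2=n+n(n-1)\lambda=4\sigma^2$. For even $n$ we have $E\xi_j=\prod_r(1-2r/n)=0$, so $EX=n/2$.

Each factor
$$
1-2p_r=\frac{(n-2r)^2-n}{n(n-1)}
$$
of $\lambda$ lies in $[-1,1]$. At $r=\lfloor n/2 \rfloor$ we have $(n-2r)^2 \in \{0,1\}$, so this factor has absolute value at most $1/(n-1)$. At $r=\lfloor n/2 \rfloor+1$ we have $(n-2r)^2 \in \{1,4\}$, so this one has absolute value at most $1/n$. Thus $|4\sigma^2-n|=n(n-1)|\lambda| \le 1$. \bbox

\medskip
\noindent {\em Proof of Theorem \ref{thm:main}.}
By Lemmas \ref{lem:flip} and \ref{lem:couple},
\begin{equation} \label{tv}
\dtv({\bf Y},{\bf U}) \le \varepsilon \qmq{where} \varepsilon=\frac{k}{2}\left(\frac{2}{3}\right)^{k+1}.
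\end{equation}
Let $S=2|{\bf Y}|-k$. As $2|{\bf U}|-k$ is a sum of $k$ independent fair signs, (\ref{be}) and (\ref{tv}) yield
\begin{equation} \label{S:bound}
\left|P(S \le x)-\Phi(x/\sqrt{k})\right| \le \frac{c}{\sqrt{k}}+\varepsilon \qmq{for all $x \in \mathbb{R}$.}
\end{equation}
Restoring the last bulb gives $2X-n=S+(2X_n-1)$, which is within one of $S$. Hence
\begin{equation} \label{sandwich}
P(S \le 2\sigma z-1) \le P\left(\frac{X-n/2}{\sigma} \le z\right) \le P(S \le 2\sigma z+1).
\end{equation}
Let $a=2\sigma/\sqrt{k}$. Lemma \ref{lem:var} gives $1 \le a^2 \le 1+2/k$, so $1 \le a \le 1+1/k$. The density $\Phi'(z)$ decreases in $|z|$, and satisfies $\Phi'(z) \le 1/\sqrt{2\pi}$ and $|z|\Phi'(z) \le 1/\sqrt{2\pi e}<1/4$. Therefore
$$
\left|\Phi\left(\frac{2\sigma z \pm 1}{\sqrt{k}}\right)-\Phi(z)\right| \le \frac{1}{\sqrt{2\pi k}}+|\Phi(az)-\Phi(z)| \le \frac{1}{\sqrt{2\pi k}}+\frac{1}{4k}.
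$$
Applying (\ref{S:bound}) and this inequality to both ends of (\ref{sandwich}), we obtain
\begin{equation} \label{final}
d_n \le \frac{c}{\sqrt{k}}+\frac{1}{\sqrt{2\pi k}}+\frac{1}{4k}+\varepsilon.
\end{equation}

Each of the last three terms is at most $1/(2\sqrt{k})$. For $\varepsilon$ this amounts to $k^{3/2}(2/3)^k \le 3/2$, which holds because the left side equals $1.47\ldots$ at $k=5$ and decreases from there on. With $c=3$ we conclude that $d_n \le 4.5/\sqrt{n-1} \le 5/\sqrt{n}$ for $n \ge 6$. The other two inequalities of the theorem follow from $\sigma^2 \le (n+1)/4 \le 9n/25$. \bbox

\medskip
We close with two consequences of the proof.

\begin{remark} \label{rem:club}
{\rm The count $X$ has the parity of $1+\cdots+n$, so it is whichever of $|{\bf Y}|$ and $|{\bf Y}|+1$ has that parity. The same rule applied to ${\bf U}$ produces a variable $C$ with $P(C=x)={n \choose x}2^{1-n}$ for $x$ of that parity, which is the clubbed binomial law. Hence (\ref{tv}) gives
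$$
\dtv(X,C) \le \frac{n-1}{2}\left(\frac{2}{3}\right)^n,
$$
an exponential bound of the kind proved in [\ref{gx}].}
\end{remark}

\begin{remark}
{\rm Hipp and Mattner [\ref{hm}] proved that (\ref{be}) holds with $c=1/\sqrt{2\pi}$. With this value (\ref{final}) becomes $d_n \le \sqrt{2/(\pi n)}+O(1/n)$. In the other direction, take $x$ of the parity of $X$ with $|x-n/2| \le 1$. By Remark \ref{rem:club} and Stirling's formula, $P(X=x) \sim 2\sqrt{2/(\pi n)}$, while $d_n \ge P(X=x)/2$ because $\Phi$ is continuous. Thus $\sqrt{n}\,d_n \rightarrow \sqrt{2/\pi}$.}
\end{remark}

\section*{Appendix}
We recall how (\ref{be}), with $c=3$, follows from the basic bounds on the Stein equation that are also used in [\ref{gz}] and [\ref{zbest}]. This is the usual zero bias argument, for which see [\ref{cgs}]. By Lemmas 2.2 and 2.3 of [\ref{cgs}], for each $z$ the equation $f'(w)-wf(w)={\bf 1}(w \le z)-\Phi(z)$ has an absolutely continuous solution with $|f| \le \sqrt{2\pi}/4$ and $|f'| \le 1$.

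Let $W=S_k/\sqrt{k}$ and $W^*=(S_{k-1}+T)/\sqrt{k}$, where $T$ is uniform on $[-1,1]$ and independent of the signs. By symmetry among the signs,
$$
E[Wf(W)]=\frac{\sqrt{k}}{2}E\left[f\left(\frac{S_{k-1}+1}{\sqrt{k}}\right)-f\left(\frac{S_{k-1}-1}{\sqrt{k}}\right)\right]=Ef'(W^*).
$$
Given the signs, $|W-W^*|$ has mean $1/\sqrt{k}$. Since also $E|W| \le 1$,
\begin{align*}
|P(W^* \le z)-\Phi(z)| &= |E[Wf(W)-W^*f(W^*)]|\\
&\le E\left[\left(|W|+\frac{\sqrt{2\pi}}{4}\right)|W-W^*|\right] \le \frac{1+\sqrt{2\pi}/4}{\sqrt{k}}.
\end{align*}
As $|W-W^*| \le 2/\sqrt{k}$, replacing $W^*$ by $W$ adds at most $2/\sqrt{2\pi k}$ to the supremum over $z$. Finally, $1+\sqrt{2\pi}/4+2/\sqrt{2\pi}<3$.

\section*{Bibliography}
\begin{enumerate}

\item \label{bd} Bubley, R. and Dyer, M. (1997). Path coupling: a technique for proving rapid mixing in Markov chains. In {\em Proceedings of the 38th Annual Symposium on Foundations of Computer Science}, 223--231.

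\item \label{cgs} Chen, L.H.Y., Goldstein, L. and Shao, Q.M. (2011). {\em Normal Approximation by Stein's Method}. Springer.

\item \label{feller} Feller, W. (1971). {\em An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley.

\item \label{zbest} Goldstein, L. (2022). Zero bias enhanced Stein couplings. {\em Electron. Commun. Probab.} {\bf 27}. arXiv:2206.05413.

\item \label{gx} Goldstein, L. and Xia, A. (2012). Clubbed binomial approximation for the lightbulb process. In {\em Probability Approximations and Beyond}, Lecture Notes in Statistics {\bf 205}, Springer. arXiv:1111.3984.

\item \label{gz} Goldstein, L. and Zhang, H. (2010). A Berry Esseen theorem for the lightbulb process. arXiv:1001.0612.

\item \label{hm} Hipp, C. and Mattner, L. (2008). On the normal approximation to symmetric binomial distributions. {\em Theory Probab. Appl.} {\bf 52}, 516--523.

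\item \label{rrz} Rao, C.R., Rao, M.B. and Zhang, H. (2007). One bulb? Two bulbs? How many bulbs light up? A discrete probability problem involving dermal patches. {\em Sankhy\={a}} {\bf 69}, 137--161.

\item \label{zl} Zhou, H. and Lange, K. (2009). Composition Markov chains of multinomial type. {\em Adv. Appl. Probab.} {\bf 41}, 270--291.

\end{enumerate}

\end{document}
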